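\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[Three Hadamard blocks]{A short proof of dimension-free embedding\\ by three Hadamard blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Xu proved that a subsampled product of three randomized Hadamard transforms embeds any symmetric subset of the sphere, with a target dimension bounded in terms of the Gaussian width and independent of the ambient dimension. We give a short proof of their theorem from textbook inequalities. We reduce it to a tail bound for a single vector, and we prove that bound with one covering estimate. When the ambient dimension is polynomially larger than the target dimension, the proof also removes the logarithmic factors and gives the same bound as for a Gaussian matrix.
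\end{abstract}

\maketitle

\section{Introduction}

Let $d=2^r\ge2$, and index coordinates by $\F_2^r$. Let $W_{ij}=(-1)^{\langle i,j\rangle}$ be the Walsh matrix and put $H=W/\sqrt d$. Let $D_1,D_2,D_3$ be independent diagonal matrices of independent uniform signs. Independently of them, let $\Omega$ be a uniformly random set of $m\le d$ distinct coordinates, and let $W_\Omega$ be the $m\times d$ matrix formed by those rows of $W$. Put
\[
R=W_\Omega/\sqrt m,\qquad \Phi=RD_3HD_2HD_1 .
\]
Thus $\|\Phi t\|^2=\frac dm\|P_\Omega HD_3HD_2HD_1t\|^2$, where $P_\Omega$ is the coordinate projection.

The Gaussian width of a nonempty set $T\subset\Sph^{d-1}$ is $w(T)=\E\sup_{t\in T}\langle g,t\rangle$, where $g\sim N(0,I_d)$. Given $\eps,\delta\in(0,1)$, put $s=\log(e/\delta)$. We ask when
\begin{equation}\label{goal}
\PP\Big\{\sup_{t\in T}\big|\|\Phi t\|^2-1\big|\le\eps\Big\}\ge1-\delta .
\end{equation}
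Throughout, $C$ and $c$ denote positive universal constants that may change from line to line.

\begin{theorem}[Sun and Xu {\cite[Theorem 1.2]{SX}}]\label{thm:SX}
There is a universal constant $C_1$ such that \eqref{goal} holds for every symmetric $T\subset\Sph^{d-1}$ whenever
\[
m\ge C_1\eps^{-2}w(T)^2s^2\log^4\!\big(e+w(T)s/\eps\big).
\]
\end{theorem}

\subsection*{Previous results}
For a Gaussian matrix, $m\ge C\eps^{-2}(w(T)^2+s)$ suffices (Gordon \cite{Gor}). For one Hadamard block, Oymak, Recht and Soltanolkotabi \cite{ORS} obtained the condition $m\ge C\eps^{-2}w(T)^2s^2\log^4d$. Their proof combines \cite{RV08}, \cite{KW} and the majorizing measure theorem. Two blocks give the Gaussian bound for subspaces, with constant failure probability (Yang \cite{Yang}). For general sets, two blocks admit no bound independent of $d$ \cite[Theorem 1.3]{SX}.

To our knowledge, the only earlier proof of Theorem~\ref{thm:SX} is that of \cite{SX}. For $d\le(Cm)^{40}$ it quotes the one-block theorem. For larger $d$ it shows that $m\ge C\eps^{-2}(w(T)^2+s)\log^3(em)$ suffices, and this is the difficult part. That argument replaces signs by Gaussians, truncates twice, and applies the Maurey--Pisier inequality. It must then bound the norm of a covariance matrix restricted to the large coordinates of its own Gaussian vector. This takes a Gaussian-to-Bernoulli comparison, a further random sparsification, and four estimates from Tropp's work on random paving.

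\subsection*{What is new}
We give a proof that uses none of those steps and no result of \cite{SX}. It yields the following statement, which implies Theorem~\ref{thm:SX}.

\begin{theorem}\label{thm:main}
For every nonempty $T\subset\Sph^{d-1}$, either of the following conditions implies \eqref{goal}:
\begin{enumerate}
\item[(a)] $d\ge m^{12}$ and $m\ge C\eps^{-2}\big(w(T)^2+s\big)\big(1+s/\log d\big)$;
\item[(b)] $m\ge C\eps^{-2}\big(w(T)^2+s\big)\big(\log^4(ed)+s\big)$.
\end{enumerate}
\end{theorem}

Part (a) is new. For $\delta\ge1/d$ it is Gordon's bound up to a universal constant, so it answers Question~I of \cite{SX} in the range $d\ge m^{12}$. The one new ingredient in its proof is Proposition~\ref{prop:key}, which is elementary. The only deep input is the majorizing measure theorem, on which the one-block theorem of \cite{ORS} already rests.

Part (b) is essentially the known one-block theorem, which \cite{SX} use as a black box. Our two preliminary lemmas make its proof short, so we include it in Section~\ref{sec:small}. A reader content to quote it may stop after Section~\ref{sec:large}.

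\begin{proof}[Proof of Theorem~\ref{thm:SX} from Theorem~\ref{thm:main}]
Put $x=w(T)s/\eps$. Symmetry gives $w(T)\ge\sqrt{2/\pi}$, so $\eps^{-2}(w(T)^2+s)s\le3x^2$. Hence (a) applies if $d\ge m^{12}$. If $d<m^{12}$, then (b) applies once $m/\log^4(em)\ge Cx^2$. The left side increases for $m\ge e^3$, so it suffices to check this at $m_0=C_1x^2\log^4(e+x)$. It holds there for large $C_1$, because $\log(em_0)\le(7+\log C_1)\log(e+x)$.
\end{proof}

\section{Standard tools and two classical lemmas}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|M\|_F$ for the Frobenius norm, and $\col(M)$ for the largest Euclidean norm of a column of $M$.

\subsection*{Concentration}
Let $\xi$ be a vector of independent uniform signs and $D=\diag(\xi)$. For a fixed vector $x$, a fixed matrix $M$ and $u>0$, each of the following holds with probability at least $1-2e^{-u}$:
\begin{align}
|\langle\xi,x\rangle|&\le\sqrt{2u}\,\|x\|,\label{hoef}\\
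|\langle\xi,M\xi\rangle-\tr M|&\le C\big(\sqrt u\,\|M\|_F+u\|M\|\big)\qquad(M\text{ square}),\label{hw}\\
\big|\|M\xi\|-\|M\|_F\big|&\le C\sqrt u\,\|M\|,\label{norm}\\
\|MDx\|&\le\col(M)\|x\|+C\sqrt u\,\|M\|\,\|x\|_\infty .\label{flat}
\end{align}
The first is Hoeffding's inequality \cite{Hoe}. The next two are the Hanson--Wright inequality and its usual corollary \cite[Theorems 1.1 and 2.1]{RV13}. The last is \eqref{norm} applied to $M\diag(x)$.

\subsection*{Chaining}
Let $(Z_x)_{x\in T}$ be a process on a metric space $(T,\varrho)$ whose increments satisfy $\|Z_x-Z_y\|_{\psi_2}\le\sigma\varrho(x,y)$. Then, with probability at least $1-2e^{-u}$,
\begin{equation}\label{chain}
\sup_{x,y\in T}|Z_x-Z_y|\le C\sigma\big(\Gamma+\sqrt u\,\diam T\big).
\end{equation}
Here $\Gamma$ may be Dudley's entropy integral $\int_0^\infty\sqrt{\log N(T,\varrho,\tau)}\,d\tau$ \cite[Theorem 8.1.6]{Ver}. If $\varrho$ is the Euclidean metric, one may take $\Gamma=w(T)$. This is Talagrand's majorizing measure theorem \cite{Tal}, in the form \cite[Theorem 4.1]{LMPV}. Recall that if $\PP\{|Y|>\sigma\sqrt p\}\le Ce^{-p}$ for all integers $p\ge1$, then $\|Y\|_{\psi_2}\le C\sigma$.

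\subsection*{Large and small coordinates}
Put $K_k=\{x\in\R^d:\|x\|\le1,\ \|x\|_1\le\sqrt k\}$. To \emph{split a unit vector $t$ at level $k$} is to write $t=t'+t''$, where $t'$ keeps the coordinates with $|t_i|>k^{-1/2}$ and $t''$ keeps the others. Since $\|t'\|_1\le\sqrt k\,\|t\|^2$, we have
\begin{equation}\label{split}
Dt'\in K_k\ \text{ for every diagonal sign matrix }D,\qquad\|t''\|\le1,\qquad\|t''\|_\infty\le k^{-1/2}.
\end{equation}
Splitting in this way follows Krahmer and Ward \cite{KW}.

\medskip
The first lemma is the increment argument of Schechtman \cite{Sch} and of \cite{LMPV}. We only observe that it needs no independence between rows.

\begin{lemma}[One vector suffices]\label{lem:one}
Let $\Psi$ be a random matrix with $d$ columns such that
\begin{equation}\label{one}
\PP\big\{\big|\|\Psi t\|-1\big|>\sigma\sqrt p\big\}\le12e^{-p}\qquad\text{for all }t\in\Sph^{d-1}\text{ and all integers }p\ge1.
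\end{equation}
Then for every nonempty $T\subset\Sph^{d-1}$ and $s\ge1$, with probability at least $1-e^{-s}$,
\[
\sup_{t\in T}\big|\|\Psi t\|-1\big|\le C\sigma\big(w(T)+\sqrt s\big).
\]
\end{lemma}

\begin{proof}
Fix unit vectors $x,y$ and put $\eta=\sigma\sqrt p$. We claim that $\big|\|\Psi x\|-\|\Psi y\|\big|\le8\eta\|x-y\|$ except with probability $36e^{-p}$. We may assume $x\ne\pm y$.

If $\eta\ge1/2$, apply \eqref{one} in the direction of $x-y$. This gives $\|\Psi(x-y)\|\le(1+\eta)\|x-y\|\le3\eta\|x-y\|$, which proves the claim.

If $\eta<1/2$, apply \eqref{one} to $x$ and to the two vectors
\[
v_\pm=\frac1{\sqrt2}\Big(\frac{x+y}{\|x+y\|}\pm\frac{x-y}{\|x-y\|}\Big),
\]
which are unit vectors because $x+y\perp x-y$. We get $\|\Psi x\|\ge1/2$ and
\[
\big|\|\Psi x\|^2-\|\Psi y\|^2\big|
=\tfrac12\|x+y\|\,\|x-y\|\,\big|\|\Psi v_+\|^2-\|\Psi v_-\|^2\big|\le4\eta\|x-y\|.
\]
Dividing by $\|\Psi x\|+\|\Psi y\|\ge1/2$ proves the claim.

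So $Z_x=\|\Psi x\|$ satisfies $\|Z_x-Z_y\|_{\psi_2}\le C\sigma\|x-y\|$ on the sphere. Now use \eqref{chain} with $\Gamma=w(T)$, together with \eqref{one} at one point of $T$.
\end{proof}

The second lemma is an entropy estimate of the kind proved by Carl \cite{Carl} using Maurey's empirical method. What matters is that its logarithm involves $d/\kappa$ and not $d$. Let $B_1$ be the unit ball of $\ell_1^d$.

\begin{lemma}[Covering]\label{lem:cover}
For $1\le\kappa\le d$, the set $WB_1$ can be covered by $\exp\big(C\kappa\log^2(ed/\kappa)\big)$ balls of $\ell_\infty$-radius $\kappa^{-1/2}$.
\end{lemma}

\begin{proof}
Put $N=\lceil2\kappa\log(4d/\kappa)\rceil\ge\kappa$. Any $x\in B_1$ is the mean of a random vector with values in $\{0,\pm e_1,\dots,\pm e_d\}$. Let $n$ be the sum of $N$ independent copies of that vector. Put $y=\sqrt\kappa\,W(x-n/N)$, and let $n'$ be $y$ with each coordinate rounded toward zero to an integer. Hoeffding's inequality for averages of $[-1,1]$-valued variables gives
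\[
\E|n'_j|=\sum_{i\ge1}\PP\{|y_j|\ge i\}\le2\sum_{i\ge1}e^{-Ni^2/(2\kappa)}\le2\sum_{i\ge1}\Big(\frac{\kappa}{4d}\Big)^i\le\frac\kappa d .
\]
So some outcome has $\|n'\|_1\le N$. Hence $Wx$ is within $\ell_\infty$-distance $\kappa^{-1/2}$ of $Wn/N+n'/\sqrt\kappa$ for some integer vectors $n,n'$ of $\ell_1$-norm at most $N$. The number of such pairs is at most $\binom{2d+N}{N}^2\le(3ed/\kappa)^{2N}$.
\end{proof}

\section{The key estimate}

\begin{proposition}\label{prop:key}
Let $a\in\R^d$ satisfy $\frac1d\sum_ja_j^{10}\le1$. There is an event $\G$ with $\PP(\G^c)\le\exp(-3d^{1/6})$ such that, for every unit vector $t$ and every integer $p\ge1$,
\[
\PP\big(\G\cap\big\{|\langle a,D_3HD_2HD_1t\rangle|>C\sqrt p\big\}\big)\le6e^{-p}.
\]
\end{proposition}

The idea is as follows. Inequality \eqref{flat} handles any vector with small coordinates, at the cost of one sign matrix. We spend $D_1$ on the small coordinates of $t$. By Lemma~\ref{lem:cover}, the Hadamard image of the large coordinates differs from a member of a short fixed list by a vector with small coordinates. We spend $D_2$ on that difference. The list is so short that a crude union bound controls all its members at once.

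\begin{proof}
\emph{Truncation.} H\"older's inequality gives $\|a\|\le\sqrt d$, so only $p\le d$ needs proof. For such $p$ put
\[
\lambda=(d/p)^{1/8}\ge1,\qquad k=\lambda^2p=d\lambda^{-6}.
\]
Let $a^{(p)}$ be $a$ with its entries of modulus greater than $\lambda$ replaced by zero, and let $M_p=\diag(a^{(p)})H$. Then
\[
\|a-a^{(p)}\|^2\le d\lambda^{-8}=p,\qquad\col(M_p)\le1,\qquad\|M_p\|\le\lambda .
\]
Writing $\xi_3$ for the diagonal of $D_3$, we therefore have
\begin{equation}\label{trunc}
|\langle a,D_3HD_2HD_1t\rangle|\le\sqrt p+|\langle\xi_3,M_pD_2HD_1t\rangle| .
\end{equation}

\emph{The list.} We choose a deterministic subset $V_p$ of the Euclidean unit ball such that every point of $HK_k$ is within $\ell_\infty$-distance $2k^{-1/2}$ of $V_p$. Note that $HK_k\subset\sqrt{k/d}\,WB_1$. If $k\le\sqrt d$, then $V_p=\{0\}$ works.

If $k>\sqrt d$, use Lemma~\ref{lem:cover} with $\kappa=k^2/d=d\lambda^{-12}$. It covers $HK_k$ by $\ell_\infty$-balls of radius $\sqrt{k/d}\,\kappa^{-1/2}=k^{-1/2}$. Take one point of $HK_k$ from each ball that meets it. In this case
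\begin{equation}\label{list}
\log|V_p|\le Cd\lambda^{-12}\log^2(e\lambda^{12})\le Cd\lambda^{-10}=Cp/\lambda^2,
\qquad p/\lambda^2\ge d^{1/6},
\end{equation}
where the last inequality holds because $\lambda^{12}<d$.

\emph{The event.} For a large universal constant $C_0$, let $\G$ be the event that, for all $p\le d$,
\begin{equation}\label{good}
\col(M_pD_2H)\le C_0\qquad\text{and}\qquad\max_{v\in V_p}|\langle\xi_3,M_pD_2v\rangle|\le C_0\sqrt p .
\end{equation}
This event does not depend on $t$.

Apply \eqref{flat} with $x=He_i$, noting that $\|M_p\|\|x\|_\infty\le d^{-3/8}$. It shows that a given column of $M_pD_2H$ has norm above $C_0$ with probability at most $2\exp(-cC_0^2d^{3/4})$.

The second condition is trivial if $k\le\sqrt d$. Otherwise, since $\|M_pD_2v\|\le\lambda$, \eqref{hoef} and \eqref{list} show that it fails with probability at most
\[
2|V_p|\exp\big(-C_0^2p/(2\lambda^2)\big)\le2\exp(-cC_0^2d^{1/6}).
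\]
Summing over $p$ and the columns gives $\PP(\G^c)\le4d^2\exp(-cC_0^2d^{1/6})\le\exp(-3d^{1/6})$ for large $C_0$.

\emph{A fixed vector.} Fix $t$ and $p$, and split $t=t'+t''$ at level $k$. By \eqref{split} we can write
\[
HD_1t'=v+h,\qquad v\in V_p,\qquad\|h\|\le2,\qquad\|h\|_\infty\le2k^{-1/2},
\]
where $v$ and $h$ depend only on $D_1$. Then
\[
M_pD_2HD_1t=M_pD_2v+y,\qquad y=M_pD_2h+(M_pD_2H)D_1t''.
\]
Take $u=p$, and note that $\sqrt p\,\lambda k^{-1/2}=1$. Apply \eqref{flat} to $D_2$ given $D_1$, then \eqref{flat} to $D_1$ given $D_2$, and then \eqref{hoef} to $\xi_3$ given both. Except with probability $6e^{-p}$, we obtain
\[
\|M_pD_2h\|\le C,\qquad\|(M_pD_2H)D_1t''\|\le\col(M_pD_2H)+C,\qquad|\langle\xi_3,y\rangle|\le\sqrt{2p}\,\|y\|.
\]
We have not conditioned on $\G$ here. If these three inequalities hold and $\G$ occurs, then \eqref{good} bounds both $|\langle\xi_3,y\rangle|$ and $|\langle\xi_3,M_pD_2v\rangle|$ by $C\sqrt p$. Now use \eqref{trunc}.
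\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:large}

The hypothesis gives $2\le2s\le m\le d^{1/12}$. For a unit vector $z\in\R^m$ put $a_z=W_\Omega^{\mathsf T}z$. Then $\|a_z\|=\sqrt d$ and $\|a_z\|_\infty\le\sqrt m$. The randomness of $\Omega$ enters only through the next lemma.

\begin{lemma}\label{lem:ten}
With probability at least $1-e^{-s}$ over $\Omega$, every unit vector $z$ satisfies
\[
\Big(\frac1d\sum_j(a_z)_j^{10}\Big)^{1/10}\le\Lambda:=2+\sqrt{12s/\log d}.
\]
\end{lemma}

\begin{proof}
Draw the elements $\omega_1,\dots,\omega_m$ of $\Omega\subset\F_2^r$ in order. Call $i$ \emph{bad} if $\omega_i$ is a sum of at most nine of its predecessors, counting the empty sum. Given the past, this has probability at most $m^9/(d-m)\le m^{10}/d$. So the probability of at least $n$ bad indices is at most $(m^{11}/d)^n\le d^{-n/12}$. Hence, except with probability $e^{-s}$, there are at most $12s/\log d$ bad indices.

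In the sum $(a_z)_j=\sum_iz_i(-1)^{\langle\omega_i,j\rangle}$, the bad indices then contribute at most $\sqrt{12s/\log d}$ in absolute value, by Cauchy--Schwarz. Among the remaining $\omega_i$, no nonempty set of at most ten has sum zero. So for uniform $j$, their signs $(-1)^{\langle\omega_i,j\rangle}$ have the same joint moments up to order ten as independent signs. Their contribution thus has tenth moment at most $945<2^{10}$, the tenth moment of a standard Gaussian. The triangle inequality finishes the proof.
\end{proof}

Fix such an $\Omega$. Let $\mathcal N$ be a $1/2$-net of $\Sph^{m-1}$ with $|\mathcal N|\le5^m\le e^{2m}$. Let $\G$ be the intersection of the events given by Proposition~\ref{prop:key} for the vectors $a_z/\Lambda$, $z\in\mathcal N$. Then $\PP(\G^c)\le e^{2m}e^{-3m}=e^{-m}$. We claim that, for every unit vector $t$ and every integer $p\ge1$,
\begin{equation}\label{claim}
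\PP\Big(\G\cap\Big\{\big|\|\Phi t\|-1\big|>C\Lambda\sqrt{p/m}\Big\}\Big)\le6e^{-p}.
\end{equation}

\emph{Case $p\ge m$.} Apply Proposition~\ref{prop:key}, with $3p$ in place of $p$, to each $z\in\mathcal N$. On $\G$, outside an event of probability $6e^{2m-3p}\le6e^{-p}$,
\[
\|\Phi t\|\le\frac2{\sqrt m}\max_{z\in\mathcal N}|\langle a_z,D_3HD_2HD_1t\rangle|\le C\Lambda\sqrt{p/m}.
\]
Since $\Lambda\sqrt{p/m}\ge1$, this gives \eqref{claim}.

\emph{Case $p<m$.} Here we follow the approach of Ailon and Liberty \cite{AL}. Put $x=HD_1t$, $b=HD_2x$ and $Q=R\diag(b)$. Then $\Phi t=Q\xi_3$. Also $\|Q\|_F=1$, because $R$ has unit columns.

By \eqref{hoef} and a union bound, except with probability $e^{-m}$,
\[
\|x\|_\infty^2\le2\big(m+\log(2d)\big)/d\le C/m^2 .
\]
Given such an $x$, apply \eqref{flat} with $u=3m$ to the matrices $M=\diag(a_z)H$, $z\in\mathcal N$. They have $\col(M)=1$ and $\|M\|\le\sqrt m$. So, except with probability $2e^{-m}$,
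\[
\|Q\|\le2\max_{z\in\mathcal N}\|Q^{\mathsf T}z\|=\frac2{\sqrt m}\max_{z\in\mathcal N}\|\diag(a_z)HD_2x\|\le\frac C{\sqrt m}.
\]
Given such a $Q$, inequality \eqref{norm} yields $\big|\|\Phi t\|-1\big|\le C\sqrt{p/m}$ except with probability $2e^{-p}$. The three failure probabilities sum to at most $5e^{-p}$. This proves \eqref{claim}.

\smallskip
Since $\PP(\G)\ge1/2$, the law of $\Phi$ conditioned on $\G$ satisfies \eqref{one} with $\sigma=C\Lambda/\sqrt m$. By Lemma~\ref{lem:one} and hypothesis (a), with conditional probability at least $1-e^{-s}$,
\[
\sup_{t\in T}\big|\|\Phi t\|-1\big|\le\frac{C\Lambda\,(w(T)+\sqrt s)}{\sqrt m}\le\frac\eps3 .
\]
This implies $\sup_{t\in T}|\|\Phi t\|^2-1|\le\eps$. The total failure probability is at most $2e^{-s}+e^{-m}\le(2e^{-1}+e^{-2})\delta<\delta$. \qed

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:small}

This section contains no new idea. Step 1 is the argument of Rudelson and Vershynin \cite{RV08}, and Step 2 is that of Krahmer and Ward \cite{KW}. Put
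\[
L=\log(ed),\qquad A=R^{\mathsf T}R-I,\qquad\Delta_k=\sup_{x\in K_k}|\langle x,Ax\rangle|,\qquad\rho=\frac{C_2(L^2+\sqrt s)}{\sqrt m},
\]
where $C_2$ is a large universal constant. Hypothesis (b) ensures $\rho\le1$.

\subsection*{Step 1}
We show that, with probability at least $1-e^{-s}$ over $\Omega$,
\begin{equation}\label{rip}
\Delta_k\le e\big(\rho\sqrt k+\rho^2k\big)\qquad\text{for all integers }k\ge1.
\end{equation}

First suppose that the row indices $\omega_1,\dots,\omega_m$ of $R$ are independent and uniform. Put $q=s+L$ and $Z_x=\sum_i\zeta_i(Wx)_{\omega_i}^2$, where the $\zeta_i$ are new independent uniform signs. Symmetrization \cite[Lemma 6.3]{LT} gives
\[
m\|\Delta_k\|_{L^q}\le2\Big\|\sup_{x\in K_k}|Z_x|\Big\|_{L^q}.
\]
Condition on the $\omega_i$. Factoring the differences of squares and using \eqref{hoef} gives
\[
\|Z_x-Z_y\|_{\psi_2}\le C\sqrt{m(1+\Delta_k)}\,\|W(x-y)\|_\infty\qquad(x,y\in K_k).
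\]
We have $WK_k\subset\sqrt k\,WB_1\subset\sqrt k\,[-1,1]^d$. Cover the cube by a grid at small radii, and use Lemma~\ref{lem:cover} at the others. The entropy integral of $WK_k$ in $\ell_\infty$ is then at most
\[
C\sqrt k\,\bigg(\int_0^{d^{-1/2}}\sqrt{d\log(2/\tau)}\,d\tau+\int_{d^{-1/2}}^1\frac L\tau\,d\tau\bigg)\le C\sqrt k\,L^2 .
\]
Integrate the tail bound \eqref{chain}, using $Z_0=0$, and then average over the $\omega_i$. This gives $\|\Delta_k\|_{L^q}\le\rho\sqrt k\,(1+\|\Delta_k\|_{L^q})^{1/2}$, and hence
\[
\|\Delta_k\|_{L^q}\le\rho\sqrt k+\rho^2k .
\]

This moment bound passes to sampling without replacement, as in \cite{Hoe}. Indeed, complete $\{\omega_1,\dots,\omega_m\}$ uniformly at random to an $m$-element set $\Omega$. By symmetry, $\Omega$ is uniform, and given $\Omega$ each $\omega_i$ is uniform on $\Omega$. So the matrix $A$ built from $\Omega$ is the conditional expectation of the one built from the $\omega_i$, and Jensen's inequality applies.

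Markov's inequality and a union bound now give \eqref{rip} for all $k\le d$, except with probability $de^{-q}\le e^{-s}$. For $k>d$ we have $K_k=K_d$, so \eqref{rip} holds there too.

\subsection*{Step 2}
Fix $\Omega$ satisfying \eqref{rip}. We verify \eqref{one} for $\Phi$ with $\sigma=C\rho$. By conditioning on the orthogonal matrix $HD_2HD_1$, it suffices to verify it for $RD$, where $D=D_3$.

Split a unit vector $t=t'+t''$ at level $p$, and put $J=\diag(t'')$. Then
\[
\|RDt\|^2-1=\langle Dt',ADt'\rangle+2\langle\xi_3,JADt'\rangle+\langle\xi_3,JAJ\xi_3\rangle .
\]
We have $Dt'\in K_p$, and $\sqrt p\,Jv\in K_p$ for every unit vector $v$. By polarization, $|\langle x,Ay\rangle|\le2\Delta_k$ for $x,y\in K_k$. Consequently
\[
|\langle Dt',ADt'\rangle|\le\Delta_p,\qquad\|JADt'\|\le\frac{2\Delta_p}{\sqrt p},\qquad\|JAJ\|\le\frac{\Delta_p}p,\qquad\|JAJ\|_F\le\max_{i,j}|A_{ij}|\le2\Delta_1 .
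\]
Also $\tr(JAJ)=0$, because $R$ has unit columns.

The supports of $t'$ and $t''$ are disjoint. So we may apply \eqref{hoef} to the middle term, given the signs on the support of $t'$. Apply \eqref{hw} to the last term. Except with probability $4e^{-p}$, we obtain
\[
\big|\|RDt\|^2-1\big|\le C\big(\Delta_p+\sqrt p\,\Delta_1\big)\le C\big(\rho\sqrt p+\rho^2p\big).
\]
Since $|y-1|\le\min\{|y^2-1|,|y^2-1|^{1/2}\}$ for $y\ge0$, this gives $|\|RDt\|-1|\le C\rho\sqrt p$, as required.

By Lemma~\ref{lem:one} and hypothesis (b),
\[
\sup_{t\in T}\big|\|\Phi t\|-1\big|\le C\rho\,\big(w(T)+\sqrt s\big)\le\eps/3,
\]
with total failure probability at most $2e^{-s}<\delta$. This implies \eqref{goal}. \qed

\end{document}
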